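# Optimal bounds on charmonium-nucleon correlation functions from scattering phase shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the $S$-wave phase shift $\delta(k)$ fixes a femtoscopic correlation function. For a general interaction of range $b$, phase-equivalent Hamiltonians fill an explicit and wide interval. For an attractive interaction, as found in lattice QCD for $J/\psi$-$N$ and $\eta_c$-$N$, the values of $\delta$ and $d\delta/dk$ at one momentum confine the $S$-wave correlation function between two explicit bounds. These hold for every source that decreases with distance, and neither can be improved. For a local central potential, the same two numbers give optimal bounds on all higher phase shifts and an enclosure of the complete correlation function. With the central HAL QCD scattering parameters, $b=1.8$ fm, and a Gaussian source of size $R=1$ fm, the threshold values are 1.379–1.386 for spin-averaged $J/\psi$-$p$ and 1.237–1.241 for $\eta_c$-$p$. The cutoff formula previously applied to these systems lies above both intervals for every cutoff of at least 0.5 GeV.

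## I. INTRODUCTION

A charmonium and a nucleon share no valence quarks, so their low-energy interaction is largely gluonic [1]. It bears on the trace anomaly contribution to the nucleon mass [2] and on the hidden-charm pentaquarks [3]. The HAL QCD Collaboration has computed the $J/\psi$-$N$ and $\eta_c$-$N$ potentials and phase shifts (PSs) at $m_\pi=146$ MeV [4]. The potentials are attractive at all distances, support no bound state, and vanish within errors beyond 1.8 fm.

Momentum correlation functions (CFs) offer an experimental test of these results [5]. Krein and Peixoto [6] studied the $J/\psi$-$p$ CF in the Lednický-Lyuboshits (LL) model [7]. Liu, Ge, Lu, Liu, and Geng [8] converted the lattice PSs into $J/\psi$-$p$ and $\eta_c$-$p$ CFs using the $S$-wave function of a separable potential with a sharp cutoff. They found little cutoff dependence. They also preferred their formula to the LL model because the effective range $r_{\rm eff}$ exceeds the source size $R$. Later studies solved the Schrödinger equation for specific potentials, in connection with transport-model sources [9,10] and gravitational form factors [11].

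Each of these predictions selects one short-distance wave function. Epelbaum *et al.* [12] showed by example that phase-equivalent interactions can give very different CFs for a fixed source (see also Ref. [13]). They asked how much physical constraints on the interaction reduce this freedom. So far its size has been estimated by comparing selected models [14,15]. Extensions of the LL model use an adjustable matching radius [16] or treat the source as constant over the interaction region [17,18]. To our knowledge, none of these approaches bounds its error for $R\approx1$ fm, the size relevant to $pp$ collisions.

In this work, we find the full set of $S$-wave CF values compatible with the scattering data, first for arbitrary interactions [Eq. (6)] and then for attractive ones [Eq. (13)]. The second result also bounds the error of the LL model [Eq. (16)]. For local potentials, we obtain optimal bounds on every higher PS [Eq. (23)], so that all partial waves can be included without further data.

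We use three classical ideas: the Wigner-Lüders identity [19], Smorodinsky's comparison of an attractive wave function with its asymptote [20], and the single-crossing criterion for ordering integrals [21]. Other inequalities between PSs of different angular momenta are known [22], but we are not aware of an earlier form of Eq. (23).

Section II derives the bounds. Section III applies them to the charmonium-nucleon systems and compares them with earlier formulas. Section IV gives a summary.

## II. THEORETICAL FRAMEWORK

We consider one elastic channel of two distinguishable particles without Coulomb interaction. The Koonin-Pratt formula [23] in partial waves reads [16]

$$
C(k)=1+\sum_{l\ge0}\Delta C_l,\qquad 
\Delta C_l=\frac{4\pi(2l+1)}{k^2}\int_0^\infty\! dr\,S(r)\left[u_l^2(r)-\hat\jmath_l^{\,2}(kr)\right]. \tag{1}
$$

The source $S$ is continuous and nonincreasing. It is taken to be local in the representation in which the interaction is specified, which is an assumption [12]. The radial functions obey

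$$
u_l''+\left(k^2-L/r^2\right)u_l+Wu_l=0,\qquad L=l(l+1),\qquad W=-2\mu V. \tag{2}
$$

Here $\mu$ is the reduced mass. The operator $W$ is real, symmetric, energy independent, and confined to $r\le b$. It may be nonlocal, and it is bounded apart from finitely many delta shells. For $r\ge b$, $u_l$ equals

$$
v_l(r)=\hat\jmath_l(kr)\cos\delta_l+\hat n_l(kr)\sin\delta_l, \tag{3}
$$

where $\hat\jmath_l(z)=zj_l(z)$ and $\hat n_l(z)=-zy_l(z)$. We omit the index for $l=0$, so that $v=\sin(kr+\delta)$, and call $C_0=1+\Delta C_0$ the $S$-wave CF.

The PS fixes the norm of the interior wave function. Differentiate Eq. (2) with respect to $k^2$, form the Wronskian with $u$, and integrate. The terms with $W$ cancel by symmetry, leaving $\int_0^bu^2dr=[v'\partial_{k^2}v-v\,\partial_{k^2}v']_{r=b}$. With $\dot\delta=d\delta/dk$, this is the Wigner-Lüders identity [19]

$$
N\equiv\int_0^b u^2dr=\frac{b+\dot\delta}{2}-\frac{\sin(2kb+2\delta)}{4k}. \tag{4}
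$$

Equivalently,

$$
D\equiv\int_0^b(v^2-u^2)\,dr=\frac{\sin2\delta}{4k}-\frac{\dot\delta}{2}=\frac{r_{\rm eff}(k)}{2}\sin^2\delta , \tag{5}
$$

where $r_{\rm eff}(k)=2\,d(k\cot\delta)/dk^2$ reduces to the effective range at threshold.

We first impose no further condition on $W$. The exterior part of $C_0$ is fixed by $\delta$, and the interior part satisfies

$$
S(b)\,N\le\int_0^bS u^2dr\le S(0)\,N . \tag{6}
$$

Every interior point of this interval is attained by an interaction with the same PSs at all energies. To show this, we use rank-one unitary transformations as in Refs. [12,24]. Let $\chi\ne0$ be smooth with compact support in $(0,b)$, and let $\int_0^b(u+\chi)^2dr=N$. Then $2\langle\chi|u\rangle=-\langle\chi|\chi\rangle$, so the reflection $U=1-2|\chi\rangle\langle\chi|/\langle\chi|\chi\rangle$ maps $u$ to $u+\chi$. The transformed Hamiltonian $UHU$ still has range $b$, and all its scattering solutions are unchanged for $r\ge b$.

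The functions $u+\chi$ are dense on the sphere of squared norm $N$ in $L^2(0,b)$. They also form a connected set, since any two lie on a finite-dimensional sphere of such functions. The values of $\int_0^b S(u+\chi)^2dr$ therefore form an interval that is dense in Eq. (6), which proves the claim. In particular, no exact formula for the CF in terms of PSs alone can hold for all interactions.

We now add the sign information supplied by the lattice. We call the interaction *attractive* at momentum $k$ if

$$
0<\delta<\pi-kb,\qquad u>0\quad\text{and}\quad Wu\ge0\quad\text{on }(0,b]. \tag{7}
$$

Locality is not required. Any nonzero local potential $V\le0$ without bound or zero-energy states satisfies Eq. (7) whenever $kb+\delta<\pi$, where $\delta(0)=0$. Indeed, the angle $\theta$ defined by $\tan\theta=ku/u'$ obeys $\theta'=k+(W/k)\sin^2\theta$. It rises from $0$ to $kb+\delta<\pi$, so $u$ has no node.

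On $(0,b]$, introduce

$$
f=\sin kr,\qquad x=\frac vf=\cos\delta+\sin\delta\cot kr,\qquad y=\frac uf .
$$

Since $f^2x'=-k\sin\delta$, the variable $x$ decreases from $\infty$ to $x_b=x(b)>0$. Equation (2) gives $(f^2y')'=-fWu$, and hence

$$
\frac{dy}{dx}=\frac{1}{k\sin\delta}\int_0^r f\,Wu\;dr' . \tag{8}
$$

The right-hand side increases with $r$, from $0$ at the origin to $1$ just outside $b$. Thus $y$ is a nondecreasing concave function of $x$, with

$$
y(x_b)=x_b,\qquad x_b\le y\le x . \tag{9}
$$

We compare it with

$$
y_-=\min\{x,\,x(s)\},\qquad y_+=x_b+t\,(x-x_b),\qquad u_\pm=f\,y_\pm . \tag{10}
$$

As $s$ varies in $(0,b]$ and $t$ in $[0,1)$, each family interpolates monotonically between $x_b$ and $x$. By Eq. (9), there are unique $s$ and $t$ for which $\int_0^bu_\pm^2dr=N$.

The difference $y-y_-$ is nonpositive for $x\le x(s)$ and nondecreasing for $x\ge x(s)$. The difference $y_+-y$ is convex in $x$ and vanishes at $x_b$. Each is therefore nonpositive up to some value of $x$ and nonnegative beyond it.

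Let $Q$ denote either $u^2-u_-^2$ or $u_+^2-u^2$. In terms of $r$, there is a point $c$ such that $Q\ge0$ for $r<c$ and $Q\le0$ for $r>c$. Since $\int_0^bQ\,dr=0$, any bounded nonincreasing function $g$ satisfies $\int_0^b gQ\,dr=\int_0^b[g-g(c)]Q\,dr\ge0$. That is,

$$
\int_0^b g\,u_-^2\,dr\le\int_0^b g\,u^2\,dr\le\int_0^b g\,u_+^2\,dr . \tag{11}
$$

Both comparison functions are elementary. They equal $v$ for $r\ge\rho_\pm$, and

$$
u_\pm=v-\tau_\pm\sin k(\rho_\pm-r)\qquad(r<\rho_\pm),
$$

where $\rho_-=s$, $\tau_-=\sin\delta/\sin ks$, and $\rho_+=b$. The norm condition becomes

$$
D=\tau\left[\frac{\cos\delta\sin k\rho}{k}-\rho\cos(k\rho+\delta)\right]-\tau^2\left[\frac\rho2-\frac{\sin2k\rho}{4k}\right]. \tag{12}
$$

For $u_-$, this equation determines $s$. For $u_+$, it is a quadratic whose smaller root is $\tau_+$. Taking $g=S$ in Eq. (11), we obtain our main result,

$$
\boxed{\;C_-\le C_0\le C_+,\qquad C_\pm=1+\frac{4\pi}{k^2}\int_0^\infty\! dr\,S(r)\left[u_\pm^2-\sin^2kr\right].\;} \tag{13}
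$$

The only inputs besides the source are $\delta$, $\dot\delta$, and $b$. The lower bound does not depend on $b$.

These bounds are optimal. They coincide if $s=b$. Otherwise, consider

$$
y_\epsilon=x_b+t_\epsilon\left[\min\{x,x(\epsilon)\}-x_b\right],\qquad 0<\epsilon\le s, \tag{14}
$$

with $t_\epsilon\in(0,1]$ fixed by the norm $N$. The function $fy_\epsilon$ is the regular solution for two attractive delta shells at $r=\epsilon$ and $r=b$. This potential has the prescribed $\delta$ and, by Eq. (4), the prescribed $\dot\delta$. Its solution changes continuously from $u_-$ at $\epsilon=s$ to $u_+$ as $\epsilon\to0$. Hence every value in $[C_-,C_+)$ is attained by a local attractive potential.

The function $u_-$ has the form of the delta-shell ansatz of Murase and Hyodo [16]. Equation (13) shows that their ansatz gives the exact minimum once its radius is fixed by Eq. (12).

We next specialize to the Gaussian source $S=e^{-r^2/4R^2}/(2\sqrt\pi R)^3$. Equations (1) and (5) give the exact decomposition

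$$
\begin{aligned}
C_0&=C_{\rm as}-\vartheta\,\frac{r_{\rm eff}(k)\sin^2\delta}{4\sqrt\pi\,k^2R^3},\\
C_{\rm as}&=1+\frac{\sin^2\delta}{2k^2R^2}\,e^{-4k^2R^2}+\frac{\sin2\delta}{\sqrt\pi\,kR}\,F_1(2kR).
\end{aligned}\tag{15}
$$

Here $F_1(z)=z^{-1}\int_0^ze^{\xi^2-z^2}d\xi$, and $\vartheta=\langle e^{-r^2/4R^2}\rangle$ is an average with the weight $(v^2-u^2)/D$. This weight is nonnegative by Eq. (9). The LL formula with its effective range term corresponds to $\vartheta=1$.

Equation (11) with $g=-r^2$ shows that $\langle r^2\rangle$ is largest for $u_+$. The weight is then proportional to $(x+y_+)\sin kr\,\sin k(b-r)$. Removing the decreasing factor $x+y_+$ can only increase $\langle r^2\rangle$. What remains is $r(b-r)$ times a factor that is symmetric about $b/2$ and log-concave, and so decreases away from $b/2$. Its mean is $b/2$, and its variance is at most that of $r(b-r)$, namely $b^2/20$. Thus $\langle r^2\rangle\le3b^2/10$, and Jensen's inequality gives

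$$
\exp\!\left(-\frac{3b^2}{40R^2}\right)\le\vartheta\le1 . \tag{16}
$$

The constant $3/40$ is optimal, as a weak shell at $r=b$ shows for $k\to0$ and $R\to\infty$. For attractive interactions, the LL formula with $r_{\rm eff}(k)$ is therefore a lower bound on $C_0$. The relative accuracy of its effective range term is controlled by $b/R$, however large $r_{\rm eff}/R$ is.

Finally, we turn to $l\ge1$. We assume in addition that $W(r)\ge0$ is local and the same in all partial waves. The ratio $h=u_l/u$ then obeys

$$
(u^2h')'=L\,u^2h/r^2, \tag{17}
$$

in which the potential no longer appears. The Wronskian $u^2h'$ vanishes at the origin and increases as long as $h>0$. Hence $h$ and $u_l$ are positive on $(0,b]$. It follows that $k\sin\delta_l=\int\hat\jmath_lWu_l\,dr>0$, so we can take $0<\delta_l<\pi$.

For a positive function $w$, define

$$
\mathcal E[w]=\min_{\phi(b)=1}\int_0^bw^2\left(\phi'^2+L\phi^2/r^2\right)dr . \tag{18}
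$$

Equation (17) is the Euler equation of this positive quadratic functional for $w=u$. The minimizer is thus $h/h(b)$, and integration by parts gives

$$
\mathcal E[u]=v^2(b)\left[\frac{v_l'}{v_l}-\frac{v'}{v}\right]_{r=b}. \tag{19}
$$

This is a decreasing function of $\delta_l$, because $v_l'/v_l=k\hat\jmath_l'/\hat\jmath_l-k/[\hat\jmath_l(\hat\jmath_l\cot\delta_l+\hat n_l)]$.

Equation (19) also holds for $w=u_\pm$, with $\delta_l$ replaced by the PS $\delta_l^\pm$ of a single shell at $\rho_\pm$ whose strength in $W$ is $\lambda_\pm=k\tau_\pm/v(\rho_\pm)$. This is immediate for $u_-$, which is the $S$-wave solution for that shell. For $u_+$, the minimizer is proportional to $\hat\jmath_l/u_+$, and the statement follows from $u_+'/u_+=v'/v+\lambda_+$ just inside $b$.

To apply Eq. (11), we show that $e=h'^2+Lh^2/r^2$ is nondecreasing. Put $\beta=rh'/h$ and $\gamma=ru'/u$. Since $u$ is concave and $u(0)=0$, we have $\gamma\le1$. Equations (17) and (2) give

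$$
\begin{aligned}
\left[u^2\left(r^lh'-lr^{l-1}h\right)\right]'&=2l(1-\gamma)\,r^{l-2}u^2h\ge0,\\
\left[r^{l+1}u_l'-(l+1)r^lu_l\right]'&=-(k^2+W)\,r^{l+1}u_l\le0 .
\end{aligned}\tag{20}
$$

Both brackets vanish at the origin. Hence $\beta\ge l$ and $\beta+\gamma\le l+1$. Writing $\beta=l+p$, with $p\ge0$ and $\gamma\le1-p$, we find from Eq. (17)

$$
\begin{aligned}
\frac{r^3e'}{2h^2}&=L(2\beta-1)-2\gamma\beta^2\\
&\ge l(l-1)(2l+1)+2(2l-1)\,p\,(l+p)+2p^3\ \ge\ 0 .
\end{aligned}\tag{21}
$$

Since $h$ and $h'$ are continuous across shells, $e$ is nondecreasing. The same holds for the corresponding function $e_-$ of the shell at $s$.

Now normalize both minimizers to one at $r=b$. Using them as trial functions, and applying Eq. (11) with $g=-e$ and $g=-e_-$, we obtain

$$
\mathcal E[u_+]\le\!\int_0^b\! u_+^2e\,dr\le\!\int_0^b\! u^2e\,dr=\mathcal E[u]\le\!\int_0^b\! u^2e_-\,dr\le\!\int_0^b\! u_-^2e_-\,dr=\mathcal E[u_-]. \tag{22}
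$$

Therefore, for every $l\ge1$,

$$
\boxed{\;\delta_l^-\le\delta_l\le\delta_l^+,\qquad 
\tan\delta_l^\pm=\frac{\lambda_\pm\,\hat\jmath_l^{\,2}(k\rho_\pm)}{k-\lambda_\pm\,\hat\jmath_l(k\rho_\pm)\,\hat n_l(k\rho_\pm)} .\;} \tag{23}
$$

These bounds are also optimal. The family (14) attains $\delta_l^-$ at $\epsilon=s$. As $\epsilon\to0$, the strength of its inner shell satisfies $\epsilon\lambda_\epsilon\le1+o(1)<2l+1$. That shell then shifts $\delta_l$ only by $O(\epsilon^{2l+1})$, so $\delta_l\to\delta_l^+$.

It remains to bound $u_l$ in the interior. The argument of Eq. (8), with $f=\hat\jmath_l(kr)$, shows that $u_l/\hat\jmath_l$ is nonincreasing and that $u_l\le v_l$. The Wronskian $vu'-v'u$ has derivative $-vWu\le0$ and vanishes outside $b$, so $u/v$ is nondecreasing. Together with $\beta\ge l$, this makes $u_l/(r^lv)$ nondecreasing. For any $r\le\rho\le b$, we thus have

$$
\frac{\hat\jmath_l(kr)}{\hat\jmath_l(kb)}\,v_l(b)\ \le\ u_l(r)\ \le\ \frac{r^l\,v(r)}{\rho^l\,v(\rho)}\,v_l(\rho). \tag{24}
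$$

Inserting Eq. (24) into Eq. (1) and taking the extrema over $\delta_l\in[\delta_l^-,\delta_l^+]$ bounds each $\Delta C_l$. With Eq. (13), this encloses the complete CF using only $S$-wave data. Unlike Eqs. (13) and (23), this last enclosure is not claimed to be optimal.

## III. RESULTS AND DISCUSSIONS

We use the central scattering parameters of Ref. [4] and $b=1.8$ fm. Our convention is $k\cot\delta=1/a+r_{\rm eff}k^2/2+\dots$, so $a$ has the opposite sign to the scattering length of Ref. [8]. The lattice PSs stay below about $15^\circ$, so Eq. (7) holds up to $k\approx300$ MeV. All numbers below are direct evaluations of the displayed formulas, and the tabulated intervals are rounded outward.

At threshold only the $S$ wave contributes. Dividing the wave functions by $k$ gives $v=r+a$ and $u_\pm=v-\tau_\pm(\rho_\pm-r)$, with $\tau_-=a/s$. Equation (12) is solved by

$$
s=\sqrt{a^2+\tfrac32\,a\,r_{\rm eff}}-a,\qquad 
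\tau_+=\frac{b+3a-\sqrt{(b+3a)^2-6a^2r_{\rm eff}/b}}{2b}. \tag{25}
$$

The bounds become

$$
C_\pm(0)=1+\frac{2a}{\sqrt\pi R}+\frac{a^2}{2R^2}-\frac{a^2r_{\rm eff}}{4\sqrt\pi R^3}\sum_{n\ge0}\frac{1}{n!}\left(-\frac{\rho_\pm^2}{4R^2}\right)^{\!n}\frac{m_n^\pm}{m_0^\pm}, \tag{26}
$$

where

$$
m_n^\pm=\frac{2a-\tau_\pm\rho_\pm}{(2n+1)(2n+2)}+\frac{(2+\tau_\pm)\rho_\pm}{(2n+2)(2n+3)} .
$$

Table I lists the parameters, and Table II the resulting CFs.

**TABLE I.** Lattice input [4], the parameters of Eq. (25), and the allowed $P$-wave scattering volume $a_1$ from Eq. (30).

| Channel | $a$ (fm) | $r_{\rm eff}$ (fm) | $s$ (fm) | $\tau_+$ | $a_1$ (fm$^3$) |
|---|---|---|---|---|---|
| $J/\psi$-$N$, spin 3/2 | 0.30 | 3.25 | 0.946 | 0.0520 | 0.0246–0.0293 |
| $J/\psi$-$N$, spin 1/2 | 0.38 | 2.66 | 0.909 | 0.0629 | 0.0272–0.0343 |
| $\eta_c$-$N$ | 0.21 | 3.65 | 0.883 | 0.0314 | 0.0156–0.0184 |

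**TABLE II.** Threshold CFs at identical input. The spin average has weights $2/3$ and $1/3$. The column for Ref. [8] is the lower bound of Eq. (29).

| $R$ (fm) | Pair | LL | Allowed interval | Formula of Ref. [8] | $C_{\rm as}$ |
|---|---|---|---|---|---|
| 0.75 | $J/\psi$-$p$, spin 3/2 | 1.434 | 1.442–1.461 | $>1.487$ | 1.531 |
| 0.75 | $J/\psi$-$p$, spin 1/2 | 1.572 | 1.582–1.607 | $>1.633$ | 1.700 |
| 0.75 | $J/\psi$-$p$, average | 1.480 | 1.489–1.510 | $>1.536$ | 1.588 |
| 0.75 | $\eta_c$-$p$ | 1.301 | 1.305–1.317 | $>1.331$ | 1.355 |
| 1 | $J/\psi$-$p$, spin 3/2 | 1.342 | 1.344–1.350 | $>1.362$ | 1.384 |
| 1 | $J/\psi$-$p$, spin 1/2 | 1.447 | 1.449–1.457 | $>1.468$ | 1.501 |
| 1 | $J/\psi$-$p$, average | 1.377 | 1.379–1.386 | $>1.398$ | 1.423 |
| 1 | $\eta_c$-$p$ | 1.236 | 1.237–1.241 | $>1.247$ | 1.259 |

Attraction removes almost all of the off-shell freedom. For spin 3/2 and $R=1$ fm, Eq. (6) allows $C(0)$ to range from about 1.18 to 1.64. The attractive interval is about ninety times narrower. Its half-width, below 0.003, is roughly a tenth of the shift caused by the lattice error of 0.02 fm in $a$. For $R=3$ fm, the spin-averaged $J/\psi$-$p$ and the $\eta_c$-$p$ values are 1.1272 and 1.0806, with widths below $10^{-4}$.

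The Gaussian fits of Ref. [4] have small tails beyond $b$, whose effect at threshold can also be bounded. The proof of the lower bound holds unchanged with $b=\infty$. For the upper bound, define

$$
\tilde u(r)=u(r)+\int_{\max(r,b)}^\infty(z-r)\,W(z)u(z)\,dz .
$$

This function is concave, lies between $u$ and $v$, and equals $v$ for $r\ge b$. The upper inequality in Eq. (11) therefore applies to it, with a smaller $D$ and hence a smaller $\tau_+$. It follows that

$$
\int[S(0)-S](v^2-\tilde u^2)\,dr\le\int[S(0)-S](v^2-u_+^2)\,dr .
$$

For the remainder, we use $\tilde u^2-u^2\le2v(\tilde u-u)$, $u\le v$, and $S(0)-S\le S(0)r^2/4R^2$. This gives

$$
C(0)\le C_+(0)+\frac{T}{8\sqrt\pi R^5},\qquad T=\int_b^\infty W(z)\,(z+a)\left(\frac{z^5}{10}+\frac{az^4}{6}\right)dz . \tag{27}
$$

The central fit parameters give $T<0.015$ fm$^5$ in all three channels. The upper bounds thus rise by at most 0.0011 for $R=1$ fm and 0.0045 for $R=0.75$ fm.

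We now compare with Ref. [8]. At threshold, its Eqs. (1), (2), and (4) reduce to $C_{\rm cut}(0)=\int d^3r\,S\,(1+\varphi)^2$, with

$$
\varphi(r)=\frac{2a}{\pi}\int_0^{q_{\max}}\!dq\,\kappa(q)\,j_0(qr),\qquad 
\kappa=\frac{(m+M)\left[Z^2-(m-M)^2\right]}{4Z\omega E}. \tag{28}
$$

Here $m$ and $M$ are the charmonium and nucleon masses, $\omega=\sqrt{m^2+q^2}$, $E=\sqrt{M^2+q^2}$, and $Z=\omega+E$. Since $Z\ge m+M$ and $m>M$,

$$
\kappa\ge\frac{mMZ}{(m+M)\,\omega E}\ge\frac ME\ge1-\frac{q^2}{2M^2}.
$$

The source average of $j_0(qr)$ is $e^{-q^2R^2}$. For the source sizes considered, the Cauchy-Schwarz inequality then yields

$$
C_{\rm cut}(0)\ge\left\{1+\frac{a}{\sqrt\pi R}\left[{\rm erf}(q_{\max}R)-\frac{1}{4M^2R^2}\right]\right\}^2 . \tag{29}
$$

Table II lists this bound for $q_{\max}=0.5$ GeV, and it only grows with the cutoff. It exceeds the allowed interval in every row, even after the tail correction is added. The cutoff formula therefore overestimates the threshold CF of every attractive interaction with this range and these scattering parameters. The same holds for the lattice fits from which its input PSs were derived.

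The cause is that Eq. (28) does not contain $r_{\rm eff}$, whereas Eq. (5) ties the interior norm to it. With nonrelativistic kinematics, a sharp-cutoff separable potential of constant strength has $r_{\rm eff}=4/(\pi q_{\max})$, about 0.2–0.5 fm for the cutoffs used in Ref. [8]. Matching $r_{\rm eff}\approx3$ fm requires an energy-dependent strength, for which Eq. (4) fails. Varying the cutoff does not reveal this error.

Reference [8] reports curves close to $C_{\rm as}$, which corresponds to $\vartheta=0$. Equation (16) instead requires $\vartheta>0.78$ for $R=1$ fm and $\vartheta>0.64$ for $R=0.75$ fm, throughout the momentum range of Eq. (7). Most of the LL effective range term must therefore be kept.

For the higher partial waves, we assume as in Ref. [9] that one central potential acts for all $l$. The lattice calculation has not tested this, and the threshold CFs above do not depend on it. For $a_1=\lim_{k\to0}\delta_1/k^3$, Eq. (23) gives

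$$
\frac{a\,s^3}{9s+6a}\ \le\ a_1\ \le\ \frac{\tau_+b^4}{9(b+a)-3\tau_+b}\ <\ \frac{a^2r_{\rm eff}}{6}. \tag{30}
$$

The last step uses $a^2r_{\rm eff}=\tfrac23\tau_+b^2(b+3a-\tau_+b)$ and $\tau_+b\le a$. The two outer bounds are independent of the range. As Table I shows, the $S$-wave data fix the $P$-wave scattering volumes to about $\pm10\%$.

To illustrate the complete enclosure, we take the spin-3/2 channel at $k=0.5$ fm$^{-1}$ and $R=1$ fm. We use the two-term effective range expansion as an approximation to the lattice input, which gives $\delta=0.1329$ and $\dot\delta=0.2056$ fm. Equation (12) yields $s=0.903$ fm and $\tau_+=0.0467$, so that

$$
1.141\le C_0\le1.147,\qquad 0.0026\le\delta_1\le0.0035 .
$$

Equation (24), with $\rho=\max(r,1\text{ fm})$, gives $0.004\le\Delta C_1\le0.009$. The waves with $l\ge2$ add between 0 and 0.001. Altogether, $1.145\le C\le1.157$, compared with $C_{\rm as}=1.172$. Already near $k=100$ MeV, the $P$-wave contribution is as large as the entire $S$-wave uncertainty.

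## IV. SUMMARY AND OUTLOOK

We have determined the range of $S$-wave correlation functions allowed by the scattering data. Phase shifts and the interaction range alone leave a wide interval. Attraction narrows it to the optimal interval of Eq. (13), which requires no parametrization of the potential. For local central potentials, the same input bounds all higher phase shifts optimally and encloses the complete correlation function.

For $J/\psi$-$p$ and $\eta_c$-$p$ pairs from a 1 fm source, the remaining threshold uncertainty due to the shape of the interaction is well below the present lattice error. The sharp-cutoff formula lies above the allowed interval, while the Lednický-Lyuboshits formula lies slightly below it, with a controlled error.

These statements assume a single elastic channel and a local, nonincreasing source. They apply to directly produced charmonia, so feed-down [9] must be added before comparing with data. A measurement outside the bounds would then contradict either the scattering input or one of the stated assumptions, and no reshaping of an attractive potential within the given range could account for it. Optimal bounds on the full partial-wave sum and an extension to coupled channels remain open.
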